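\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\rank}{\operatorname{rank}}
\newenvironment{pf}{\noindent\textbf{Proof}\par\nopagebreak\medskip}{\hfill$\Box$\par\bigskip}

\begin{document}

\title{A Short Proof of the Decomposition Theorem for Reflexive Masa Bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eleftherakis showed that a reflexive masa bimodule is the sum of its
diagonal and a second reflexive bimodule, which for a CSL algebra is the
$w^*$-closure of the radical. We give a short, self-contained proof. It
produces equations that define the second bimodule, and it expresses the
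projection onto the complementary summand as a sum of compressions. We
recover the contractivity of this projection, its behaviour on compact and
finite rank operators, and its form in the strongly reflexive case.
Separability is not needed.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof of the
decomposition theorem of Eleftherakis \cite{ele} for reflexive bimodules
over maximal abelian selfadjoint algebras (masas).

To such a bimodule $\cl U\subset B(H_1,H_2)$ one attaches a commuting family
$\cl S$ of projections on $H_1$ and commuting projections $\phi(P)$,
$P\in\cl S$, on $H_2$, for which
\begin{equation}\label{U}
\cl U=\{T:\phi(P)^\bot TP=0\ \text{for all }P\in\cl S\}.
\end{equation}
The theorem concerns the following two submodules, the first of which is
called the \emph{diagonal}:
\begin{align*}
\Delta(\cl U)&=\{T:TP=\phi(P)T\ \text{for all }P\in\cl S\},\\
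\cl U_0&=[\phi(P)TP^\bot:T\in\cl U,\ P\in\cl S]^{-w^*}.
\end{align*}
It says that $\cl U=\cl U_0+\Delta(\cl U)$, that $\cl U_0$ is reflexive, and
that $\cl U=\cl U_0\oplus\cl M$ for a TRO ideal $\cl M$ of the diagonal.
Moreover, the resulting projection $\theta:\cl U\to\cl M$ is a contraction,
preserves compactness and does not increase rank
\cite[Theorems 3.1, 3.3, 5.2, 6.13, Remark 3.4, Corollary 6.14]{ele}.

We prove all these assertions together (Theorem \ref{main}), on Hilbert
spaces of any dimension. In fact we find orthogonal families of projections
$(E_i)$ and $(F_i)$ in the two masas such that
$$\cl U_0=\{T\in\cl U:F_iTE_i=0\ \text{for all }i\},\qquad
\theta(T)=\sum_iF_iTE_i .$$
The companion results of \cite{ele} on the radical of a CSL algebra
(Corollary \ref{rad}), on compact operators (Theorem \ref{compact}) and on
strongly reflexive bimodules (Theorem \ref{strong}) then take a few lines
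each.

The difficult assertion is the reflexivity of $\cl U_0$. The proof in
\cite{ele} first generates the diagonal by a partial isometry and computes
its semilattices. It then applies Arveson's reflexivity theorem for
commutative subspace lattices, the existence of a smallest $w^*$-closed masa
bimodule with a given reflexive hull \cite{arv}, the synthesis theorem of
Katavolos and Todorov \cite{kt}, and the lifting theorem of Erdos
\cite{erd}. Eleftherakis and Todorov \cite{et} later studied in general how
reflexivity passes between a sum of masa bimodules and its summands, in the
setting of Schur idempotents and operator synthesis.

We use none of these results. The three spaces $\cl U$, $\Delta(\cl U)$,
$\cl U_0$ are corners of a CSL algebra $\cl A$, of its diagonal, and of an
ideal $\cl A_0$. Since $\cl A_0$ is an ideal, the problem reduces to showing
that \emph{one projection} belongs to it (Lemma \ref{key}). For this the
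Hahn--Banach theorem and the spectral theorem suffice.

Three ingredients come from earlier work, although we prove them in full.
Lemma \ref{avg} is the argument with diagonal sums from
\cite[Theorem 3.1, Corollary 6.14]{ele}. Passing to $2\times2$ matrices is a
standard device; see \cite[Theorem 2.4]{kt} and \cite[Theorem 3.1]{st}.
Finally, inequality (\ref{slice}) and its derivation appear in the proof of
Theorem 3.2 of Shulman and Turowska \cite{st}, who attribute the idea to
Arveson. Their argument is the closest one to Lemma \ref{key}; compare also
the proof of \cite[Corollary 3.2]{st}. They iterate the inequality and
combine it with a description of the convex hull of a bilattice, on the way
to the smallest bimodule. Our observation is that, for two \emph{nested}
cyclic subspaces of $\cl A_0$ and $\cl A$, a single application of the
inequality and a maximality argument already give the decomposition.

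\bigskip

We now fix the terminology. Square brackets denote linear span, and
$R_1(\cl X)$ is the set of operators of rank at most one in $\cl X$. Rank
takes values in $\{0,1,\dots,\infty\}$. The \textbf{reflexive hull}
\cite{ls} of a set $\cl X\subset B(H_1,H_2)$ is
$$\mathrm{Ref}(\cl X)=\{T:Tx\in\overline{[\cl Xx]}\ \text{for all }x\in H_1\}.$$
A space is \textbf{reflexive} when it equals its reflexive hull, and
\textbf{strongly reflexive} when it is the reflexive hull of a set of rank
one operators. For any operators $A,B$ the definition gives
\begin{equation}\label{ref}
A\cl XB=0\ \Longrightarrow\ A\,\mathrm{Ref}(\cl X)B=0 .
\end{equation}
Hence a space defined by equations of the form $ATB=0$ is reflexive.

Following \cite{erd}, $\mathrm{Map}(\cl X)$ sends a projection $P$ on $H_1$
to the projection onto $\overline{[\cl XPH_1]}$. A space $\cl N$ with
$\cl N\cl N^*\cl N\subset\cl N$ is a \textbf{ternary ring of operators}
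(TRO). A subspace $\cl M\subset\cl N$ that contains $\cl M\cl N^*\cl N$ and
$\cl N\cl N^*\cl M$ is a \textbf{TRO ideal} of $\cl N$.

\section{Decomposition of a CSL algebra}

Let $\cl L$ be any commuting family of projections on a Hilbert space $H$,
and put
$$\cl A=\{T:L^\bot TL=0\ \text{for all }L\in\cl L\},\qquad
\cl A_0=[LTL^\bot:T\in\cl A,\ L\in\cl L]^{-w^*}.$$
The von Neumann algebra $\cl L''$ is abelian, and
$\cl L''\subset\cl L'\subset\cl A$. For $X\in\cl A$ and $L\in\cl L$ we have
$XL=LXL$ and $L^\bot X=L^\bot XL^\bot$. Thus each $L\cl AL^\bot$ is a
two-sided ideal of $\cl A$, and so is $\cl A_0$.

\begin{lemma}\label{avg}
For every $T\in\cl A$ there is $S\in\cl L'$ such that $T-S\in\cl A_0$ and
$\rank S\le\rank T$.
\end{lemma}
\begin{pf}
The set
$$\Omega=\{S\in T+\cl A_0:\|S\|\le\|T\|,\ \rank S\le\rank T\}$$
is $w^*$-compact, since $\rank S\le n$ means that all determinants
$\det(\langle Sx_j,y_k\rangle)_{j,k=0}^n$ vanish. For $L\in\cl L$ and
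$S\in\cl A$ let
$$V_L(S)=LSL+L^\bot SL^\bot=S-LSL^\bot .$$
Deleting the off-diagonal block of a triangular $2\times2$ operator matrix
increases neither its norm nor its rank, so $V_L(\Omega)\subset\Omega$. The
maps $V_L$ commute with one another. Hence $V_{L_1}\cdots V_{L_n}(T)$ is an
element of $\Omega$ that commutes with $L_1,\dots,L_n$. By compactness,
$\Omega$ meets $\cl L'$.
\end{pf}

By Zorn's lemma, choose a maximal family $(C_i)$, possibly empty, of
mutually orthogonal nonzero projections in $\cl L''$ satisfying
$$C_i\cl A_0C_i=0 .$$
Put $C=\sum_iC_i$.

\begin{lemma}\label{key}
The projection $C^\bot$ belongs to $\cl A_0$.
\end{lemma}
\begin{pf}
Write $\wt T=T\oplus T\oplus\cdots$, acting on $\wt H=H\oplus H\oplus\cdots$.
Every $w^*$-continuous functional on $B(H)$ has the form
$T\mapsto\langle\wt Tx,y\rangle$. By the Hahn--Banach theorem it is
therefore enough to fix $x\in\wt H$ and show that $\wt C^\bot x$ lies in the
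closure of $\wt{\cl A}_0x$.

Let $Q\le R$ be the projections onto the closures of $\wt{\cl A}_0x$ and
$\wt{\cl A}x$. Both subspaces are invariant under the selfadjoint algebra
$\{\wt S:S\in\cl L'\}$. So $Q$ and $R$ commute with this algebra, that is,
their matrix entries lie in $\cl L''$. Fix $k$, and let $a,b\in\cl L''$ be
the $k$-th diagonal entries of $R^\bot$ and $Q^\bot$ respectively. Then
$0\le a\le b\le I$.

If $T\in\cl A_0$ then $T\cl A\subset\cl A_0$, so $\wt T$ maps the range of
$R$ into the range of $Q$. Thus $Q^\bot\wt T=Q^\bot\wt TR^\bot$, whence
$\wt T^*Q^\bot\wt T\le\|T\|^2R^\bot$. Taking $k$-th diagonal entries gives
\begin{equation}\label{slice}
T^*bT\le\|T\|^2a\qquad(T\in\cl A_0).
\end{equation}

Suppose that $(b-a)C^\bot\ne0$. By the spectral theorem in the abelian
algebra $\cl L''$, there are numbers $0\le s<t$ and a nonzero projection
$Z\le C^\bot$ in $\cl L''$ with $aZ\le sZ$ and $bZ\ge tZ$. For
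$T\in Z\cl A_0Z\subset\cl A_0$, inequality (\ref{slice}) yields
$$t\,T^*T\le T^*bT=Z(T^*bT)Z\le s\|T\|^2Z .$$
Hence $t\|T\|^2\le s\|T\|^2$ and $T=0$. So $Z\cl A_0Z=0$, contrary to the
maximality of $(C_i)$.

Therefore $(b-a)C^\bot=0$. As $k$ was arbitrary, all diagonal entries of the
projection $(R-Q)\wt C^\bot$ vanish, and this projection is zero. Since
$Rx=x$, we obtain $\wt C^\bot x=R\wt C^\bot x=Q\wt C^\bot x$, as required.
\end{pf}

For $T\in B(H)$ define
$$\theta(T)=\sum_iC_iTC_i .$$
The sum converges strongly, and $\|\theta(T)\|=\sup_i\|C_iTC_i\|\le\|T\|$.

\begin{theorem}\label{alg}
We have $\cl A=\cl A_0\oplus\cl L'C$. The projection onto the second summand
is $\theta|_{\cl A}$, and it does not increase rank. In particular
$$\cl A_0=\{T\in\cl A:C_iTC_i=0\ \text{for all }i\},$$
so $\cl A_0$ is reflexive.
\end{theorem}
\begin{pf}
The map $\theta$ vanishes on $\cl A_0$, and $\theta(S)=SC$ for $S\in\cl L'$.
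Hence $\cl A_0\cap\cl L'C=0$. Given $T\in\cl A$, take $S$ as in Lemma
\ref{avg}. Then $\theta(T)=SC$ lies in $\cl L'C$ and has rank at most
$\rank T$, while
$$T-\theta(T)=(T-S)+SC^\bot\in\cl A_0$$
by Lemma \ref{key}. This proves the decomposition and shows that $\cl A_0$
is the kernel of $\theta|_{\cl A}$. Thus $\cl A_0$ is defined by the
equations $L^\bot TL=0$ and $C_iTC_i=0$, and it is reflexive by (\ref{ref}).
\end{pf}

\begin{corollary}\label{rad}
The $w^*$-closure of the Jacobson radical of $\cl A$ is $\cl A_0$.
\end{corollary}
\begin{pf}
The ideals $L\cl AL^\bot$ have square zero, so they lie in the radical. The
quotient $\cl A/\cl A_0$ is isomorphic to the $C^*$-algebra $\cl L'C$, which
is semisimple, so the radical lies in $\cl A_0$.
\end{pf}

\section{Decomposition of $\cl U$ and reflexivity of $\cl U_0$}

Let $\cl D_k\subset B(H_k)$, $k=1,2$, be masas, and let
$\cl U\subset B(H_1,H_2)$ be a reflexive space with
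$\cl D_2\cl U\cl D_1\subset\cl U$. As in \cite{ele}, the spaces $\cl U_0$
and $\Delta(\cl U)$ are formed using
$$\phi=\mathrm{Map}(\cl U),\qquad
\cl S=\{\phi^*(Q)^\bot:Q\ \text{a projection on }H_2\},$$
where $\phi^*=\mathrm{Map}(\cl U^*)$.

We recall why these objects have the properties stated in the introduction
\cite{erd}. The ranges of $\phi^*(Q)$ and $\phi(P)$ are invariant under the
respective masas, so $\cl S\subset\cl D_1$ and $\phi(\cl S)\subset\cl D_2$.
Elements of $\cl U$ clearly satisfy the equations in (\ref{U}). Conversely,
let $T$ satisfy them and let $x\in H_1$. Let $Q$ project onto
$(\cl Ux)^\bot$ and put $P=\phi^*(Q)^\bot$. The range of $P$ is
$\{y:Q\cl Uy=0\}$, so $Px=x$ and $\phi(P)\le Q^\bot$. Hence
$Tx=\phi(P)Tx\in\overline{\cl Ux}$, and $T\in\mathrm{Ref}(\cl U)=\cl U$.

\begin{theorem}\label{main}
There are families of mutually orthogonal projections $(E_i)\subset\cl D_1$
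and $(F_i)\subset\cl D_2$, with sums $E$ and $F$, such that the following
hold.
\begin{enumerate}
\item[i)] $\cl U=\cl U_0+\Delta(\cl U)$.
\item[ii)] $\cl U_0=\{T\in\cl U:F_iTE_i=0\ \text{for all }i\}$. In
particular, $\cl U_0$ is reflexive.
\item[iii)] The space $\cl M=\Delta(\cl U)E=F\Delta(\cl U)=F\Delta(\cl U)E$
is a TRO ideal of $\Delta(\cl U)$, and
$$\cl U=\cl U_0\oplus\cl M,\qquad
\cl U_0\cap\Delta(\cl U)=\Delta(\cl U)E^\bot=F^\bot\Delta(\cl U).$$
\item[iv)] The projection of $\cl U$ onto $\cl M$ along $\cl U_0$ is
$\theta(T)=\sum_iF_iTE_i$. It is a contraction, it preserves compactness,
and $\rank\theta(T)\le\rank T$.
\end{enumerate}
\end{theorem}
\begin{pf}
Apply Section 2 to
$$H=H_1\oplus H_2,\qquad\cl L=\{P\oplus\phi(P):P\in\cl S\}.$$
The coordinate projections $J_1,J_2$ belong to $\cl L'$. Identify
$B(H_1,H_2)$ with the corner $J_2B(H)J_1$. For $T$ in this corner and
$L=P\oplus\phi(P)$ we have $TL=TP$ and $LT=\phi(P)T$. Consequently
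\begin{equation}\label{corner}
\cl U=J_2\cl AJ_1,\qquad\Delta(\cl U)=J_2\cl L'J_1,\qquad
\cl U_0=J_2\cl A_0J_1 .
\end{equation}
For the last equality, note that the $w^*$-continuous idempotent
$T\mapsto J_2TJ_1$ leaves $\cl A_0$ invariant and maps its generators
$LTL^\bot$ onto the generators $\phi(P)(J_2TJ_1)P^\bot$ of $\cl U_0$. Each
space in (\ref{corner}) is also the intersection of the corresponding
algebra with the corner.

Since $\cl L''\subset\cl D_1\oplus\cl D_2$, we can write
$C_i=E_i\oplus F_i$. Then $C_iTC_i=F_iTE_i$ for $T\in B(H_1,H_2)$, and
$$\theta(T)=TE=FT\qquad(T\in\Delta(\cl U)).$$
Taking corners in Lemma \ref{avg} gives (i). Taking corners in Theorem
\ref{alg} gives the equalities in (ii) and (iii), the formula in (iv), and
the bounds on norm and rank. The reflexivity of $\cl U_0$ follows from
(\ref{U}) and (\ref{ref}).

The diagonal is a TRO, being a corner of the von Neumann algebra $\cl L'$.
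Its subspace $\cl M$ is a TRO ideal because it equals both $F\Delta(\cl U)$
and $\Delta(\cl U)E$. Finally, if $T$ is compact and $\varepsilon>0$, then
$\|TE_i\|>\varepsilon$ for only finitely many $i$. So the orthogonal sum
$\sum_iF_iTE_i$ converges in norm and is compact.
\end{pf}

\begin{remark}
\emph{The summand in \cite[Theorem 3.3]{ele} is $\Delta(\cl U)Q_1^\bot$,
where $Q_1\in\cl D_1$ is a projection with
$\Delta(\cl U)Q_1=\cl U_0\cap\Delta(\cl U)$. It coincides with $\cl M$.
Indeed, $\Delta(\cl U)Q_1=\Delta(\cl U)E^\bot$ gives
$TQ_1E=TE^\bot Q_1^\bot=0$, and hence $TQ_1^\bot=TE$, for every
$T\in\Delta(\cl U)$.}
\end{remark}

\section{Decomposition of compact operators}

We keep the notation of Section 3, including that of the last proof. Let
$(G_j)$ be the family of all minimal projections of $\cl L''$, and put
$$G=\sum_jG_j,\qquad D(T)=\sum_jG_jTG_j .$$
For $L\in\cl L$, either $G_j\le L$ or $G_j\le L^\bot$. Therefore
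\begin{equation}\label{atoms}
D(B(H))\subset\cl L',\qquad D(\cl A_0)=0 .
\end{equation}

\begin{lemma}\label{atomic}
If $S\in\cl L'$ is compact then $D(S)=S$. Moreover, $D$ maps $B(H_1,H_2)$
onto $[R_1(\Delta(\cl U))]^{-w^*}$.
\end{lemma}
\begin{pf}
The eigenspaces of $S^*S$ for nonzero eigenvalues are finite dimensional and
invariant under $\cl L''$. So $(\ker S)^\bot$ is the closed span of common
eigenvectors of $\cl L''$. Each projection in $\cl L''$ fixes or annihilates
such a vector, so the smallest one that fixes it is some $G_j$. Hence
$S=SG=D(S)$.

The space $D(B(H_1,H_2))=\bigoplus_jG_jB(H_1,H_2)G_j$ is the $w^*$-closed
span of its rank one operators. It lies in $\Delta(\cl U)$ by (\ref{atoms}),
and it contains $R_1(\Delta(\cl U))$ by the first assertion.
\end{pf}

\begin{theorem}\label{compact}
A compact operator $K\in\cl U$ has exactly one decomposition $K=K_1+K_2$
with $K_1\in\cl U_0$ and $K_2\in\Delta(\cl U)$ compact. It is given by
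$K_2=\theta(K)=D(K)$. Also $\rank K_2\le\rank K$, and
$\|K_2\|_p\le\|K\|_p$ for the Schatten norms, $1\le p<\infty$.
\end{theorem}
\begin{pf}
Theorem \ref{main} provides the decomposition with $K_2=\theta(K)$, together
with the bound on the rank. For any decomposition of this kind,
(\ref{atoms}) and Lemma \ref{atomic} give $D(K)=D(K_2)=K_2$.

Each finite partial sum of $\theta(K)$ is the average of the operators
$(\sum\epsilon_iF_i)K(\sum\epsilon_iE_i)$ over all signs $\epsilon_i=\pm1$,
so its $p$-norm is at most $\|K\|_p$. This bound passes to the limit in
operator norm.
\end{pf}

\section{Decomposition in the strongly reflexive case}

With the same notation, suppose now that $\cl U=\mathrm{Ref}(\cl X)$, where
$\cl X$ consists of rank one operators.

\begin{theorem}\label{strong}
The maps $\theta$ and $D$ agree on $\cl U$, and
$$\cl U=\cl U_0\oplus[R_1(\Delta(\cl U))]^{-w^*}.$$
Furthermore, $\cl U_0$ is strongly reflexive.
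\end{theorem}
\begin{pf}
For $X\in\cl X$, Theorem \ref{compact} gives
$$G^\bot C_iXC_i=C_iG^\bot\theta(X)=C_iG^\bot D(X)=0 .$$
By (\ref{ref}), $G^\bot C_iTC_i=0$ for every $T\in\cl U$ and every $i$, so
$G^\bot\theta(T)=0$. Since $\theta(T)\in\cl L'$ and $T-\theta(T)\in\cl A_0$,
$$\theta(T)=G\theta(T)=D(\theta(T))=D(T).$$
By Lemma \ref{atomic}, $D$ restricts to an idempotent on $B(H_1,H_2)$ with
range $[R_1(\Delta(\cl U))]^{-w^*}\subset\cl U$. Hence $\cl M=D(\cl U)$
equals this range.

Each generator $\phi(P)TP^\bot$ of $\cl U_0$ belongs to
$\mathrm{Ref}(\phi(P)\cl XP^\bot)$, and reflexive hulls are $w^*$-closed
subspaces. Thus
$\cl U_0\subset\mathrm{Ref}(R_1(\cl U_0))\subset\mathrm{Ref}(\cl U_0)=\cl U_0$.
\end{pf}

\begin{thebibliography}{9}

\bibitem{arv} W. B. Arveson, Operator algebras and invariant subspaces,
\emph{Ann. of Math.} (2) 100 (1974), 433--532.

\bibitem{ele} G. K. Eleftherakis, Decompositions of reflexive bimodules over
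maximal abelian selfadjoint algebras, \emph{J. Operator Theory} 56 (2006),
291--315. Numbering as in arXiv:math/0412138.

\bibitem{et} G. K. Eleftherakis and I. G. Todorov, Ranges of bimodule
projections and reflexivity, \emph{J. Funct. Anal.} 262 (2012), 4891--4915;
arXiv:1108.4829.

\bibitem{erd} J. A. Erdos, Reflexivity for subspace maps and linear spaces
of operators, \emph{Proc. London Math. Soc.} (3) 52 (1986), 582--600.

\bibitem{kt} A. Katavolos and I. G. Todorov, Normalizers of operator
algebras and reflexivity, \emph{Proc. London Math. Soc.} (3) 86 (2003),
463--484. Numbering as in arXiv:math/0005178.

\bibitem{ls} A. I. Loginov and V. S. Shulman, Hereditary and intermediate
reflexivity of $W^*$-algebras, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 39
(1975), 1260--1273.

\bibitem{st} V. S. Shulman and L. Turowska, Operator synthesis. I. Synthetic
sets, bilattices and tensor algebras, \emph{J. Funct. Anal.} 209 (2004),
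293--331. Numbering as in arXiv:math/0308240.

\end{thebibliography}

\end{document}
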